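\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aFl}{\overline{\mathbb{F}}_\ell}
\newcommand{\aQl}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
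\newcommand{\cO}{\mathcal{O}}
\newcommand{\rhobar}{\bar\rho}

\title{Lower bounds for the number of irreducible mod $\ell$ rank 2 sheaves on curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an odd prime $\ell$. B\"ockle and Khare expect a curve of genus $g$ over a large finite field $\F_q$ to carry about $q^{3g-3}$ irreducible rank 2 mod $\ell$ sheaves up to twist, and they ask for a method that produces many of them. Their own construction gives dihedral sheaves, of which there are none when the class number is odd. We show that for large $q$ prime to $2\ell$, every curve of genus $g\ge12$ carries at least $c\,q^{\lfloor g/4\rfloor-2}$ irreducible sheaves up to twist, with $c=c(g,\ell)>0$. For odd class number these can be taken to have nonsolvable monodromy. We also treat sheaves with unipotent ramification. Over $\Q$, for $\ell\ge5$, the method gives $\gg N^{1/4}/\log N$ mod $\ell$ representations of squarefree level $N$ whenever $\ell$ does not divide the class number of $\Q(\sqrt{-N})$. The conjectured asymptotic itself remains open.
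\end{abstract}

\section{Introduction}

\subsection{Counting representations of $\pi_1(X)$}

Throughout, $\ell$ is an odd prime and $q$ is a prime power coprime to $2\ell$. We denote by $X$ a smooth, projective, geometrically connected curve over $\F_q$, by $g$ its genus, and by $h(X)=\#\Pic^0(X)$ its class number. Its base changes to $\F_{q^n}$ and $\overline\F_q$ are $X_n$ and $\overline X$. All representations are continuous.

For $g>1$, Drinfeld \cite{Drinfeld} showed that $\Frob_q^n$ has about $q^{(4g-3)n}$ fixed points on the set of irreducible representations $\pi_1(\overline X)\to\GL_2(\aQl)$. Yu \cite{Yu} has extended his formula to all ranks.

B\"ockle and Khare \cite{BK} pose the same problem over $\aFl$. They write $\overline{T(X,2,q^n,\ell)}$ for the number of fixed points with these coefficients. They write $\overline{T'(X,2,q^n,\ell)}$ for the number of geometrically irreducible representations $\pi_1(X_n)\to\GL_2(\aFl)$ up to twist by characters of $\pi_1(X_n)$. By de Jong's lifting theorem \cite{deJong}, both numbers are at most their $\ell$-adic counterparts. Conjecture~1.3 of \cite{BK} predicts that little is lost on reduction, so that $\overline{T'(X,2,q^n,\ell)}$ should have size $q^{(3g-3)n}$.

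Drinfeld's formula does not by itself bound these numbers from below, since many $\ell$-adic representations might have the same reduction, or a reducible one. The lower bound in \cite[Thm.~3.13]{BK} counts representations induced from \'etale double covers, and it is zero whenever $h(X_n)$ is odd. Question~4.3 of \cite{BK} asks whether a non-constructive argument, like one that Serre gave for modular forms of level one, can do better.

\subsection{Lower bounds}

We give such an argument. Say that a representation into $\GL_2(\aFl)$ has \emph{large image} if its projective image is conjugate to $\PSL_2(\F)$ or $\PGL_2(\F)$ for a finite field $\F\subset\aFl$ with $\#\F\ge5$.

\begin{theorem}\label{main}
Given $g,m\ge0$ and $\ell$, there are constants $c>0$ and $q_0$ with the following property. Let $X$ have genus $g$ over $\F_q$, with $q\ge q_0$. Let $S$ be a reduced effective divisor of degree $m$, and put $U=X\setminus S$. Consider the geometrically irreducible representations $\rhobar\colon\pi_1(U)\to\GL_2(\aFl)$ for which inertia at the points of $S$ acts unipotently.
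\begin{enumerate}
\item If $g+m\ge12$, they form at least $c\,q^{\lfloor (g+m)/4\rfloor-2}$ twist classes.
\item Let $r=\dim_{\F_2}\Pic^0(X)[2]$. If $g+m-r\ge12$, then at least $c\,q^{\lfloor (g+m-r)/4\rfloor-2}$ of these twist classes have large image.
\end{enumerate}
\end{theorem}

The setting of \cite{BK} is $S=0$.

\begin{cor}\label{cormain}
Let $g\ge12$. For all large $n$ we have
\[\overline{T'(X,2,q^n,\ell)}\gg q^{(\lfloor g/4\rfloor-2)n},\]
and for all large $n$ prime to $\ell$ we have
\[\overline{T(X,2,q^n,\ell)}\gg q^{(g+\lfloor g/4\rfloor-2)n}.\]
\end{cor}

For $g\ge 12$, this answers \cite[Question~4.3]{BK} for those $n$ at which the dihedral bound vanishes. When $h(X_n)$ is even the dihedral bound is larger than ours, and the new information is part~2 of the theorem. We know of no earlier result which, for fixed $X$ and $\ell$, gives exponentially many representations of $\pi_1(X_n)$ with large image. We do not prove the conjecture of \cite{BK}: our exponent is about a twelfth of the predicted one.

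\subsection{Modular forms}

The same problem arises over $\Q$ when $\ell$ is fixed and the level grows. For $\ell=2$ one can use dihedral forms, as in \cite{LS}. For odd $\ell$ and squarefree level with trivial character, only boundedly many residual representations are dihedral. Let $R(k,N,\ell)$ be the number of twist classes of irreducible representations $G_\Q\to\GL_2(\aFl)$ that arise from $S_k(\Gamma_0(N))$ and have image of order divisible by $\ell$.

\begin{theorem}\label{mainQ}
There is a constant $c=c(\ell)>0$ such that
\[R(k,N,\ell)\ge c\,N^{1/4}/\log N\qquad\text{for all even }k\ge2\]
in each of the following cases.
\begin{enumerate}
\item $\ell\ge5$, and $N$ is any sufficiently large squarefree integer such that the class number of $\Q(\sqrt{-N})$ is prime to $\ell$.
\item $\ell=3$, and $N$ lies in a certain set of squarefree integers of positive lower density.
\end{enumerate}
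\end{theorem}

For each $\ell\ge5$, infinitely many $N$ satisfy the hypothesis of part~1 \cite{KO}. This hypothesis plays the role of the condition $\ell\nmid B_k$ in Serre's argument. Over function fields no such hypothesis is needed, because a monodromy argument supplies class numbers prime to $\ell$.

\subsection{Method}

The rank mod $\ell$ of a matrix $(\Tr(u_iv_j))$ of traces of Hecke operators is at most the number of mod $\ell$ eigensystems, whatever their multiplicities. Estimates for the entries say nothing about this rank, so we look for a large matrix that can be computed exactly.

The trace formula counts maps $\gamma\colon E\to E\otimes L$ of rank 2 bundles. If $L$ has no sections, then $\gamma$ has trace zero, and the formula reduces to class numbers of two double covers times explicit local factors. This yields a matrix that is essentially diagonal, with class numbers on the diagonal. A factor $T_y-T_{y'}$, with $y$ and $y'$ linearly equivalent, removes the continuous spectrum and also every cusp form with reducible reduction. We let this factor depend on the row in such a way that $L$ depends only on the column. The condition on $L$ then excludes few columns.

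Several ingredients have precedents. Centeleghe \cite{Centeleghe} uses the discriminant of the trace form to count eigensystems. Hecke operators that annihilate Eisenstein series appear in \cite{LV} and, over function fields, in \cite[\S4]{YZ}. The use of Hecke operators too short to produce many geometric terms is familiar from amplification \cite{IS}. Our monodromy lemma is of a standard kind; see \cite{Hall,Rains} for more general results.

Section~\ref{traces} computes the traces, and \S\ref{classnumbers} finds the class numbers. Theorem~\ref{main} is proved in \S\ref{growth}, and Theorem~\ref{mainQ} in \S\ref{modular}.

\section{Traces of Hecke operators}\label{traces}

\subsection{Hecke operators}

Let $F$ be the function field of $X$ and $\mathbb A$ its ring of adeles. For a closed point $x$ put $q_x=q^{\deg x}$. Fix a line bundle $\xi$ of degree one. Let $\cB$ be the set of isomorphism classes of pairs $(E'\subset E)$ of rank 2 bundles with $E/E'\cong\cO_S$, taken modulo tensoring by powers of $\xi$. Each element has a unique representative with $\deg E\in\{0,1\}$. Adelically,
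\[\cB=\GL_2(F)\backslash\GL_2(\mathbb A)/K\xi^{\Z},\]
where $K$ is an Iwahori subgroup at the points of $S$ and maximal compact elsewhere.

Let $\cA$ be the space of all functions $\cB\to\aQl$. It carries the following commuting operators.
\begin{itemize}
\item For an effective divisor $D$ on $U$, the operator $T_D$ sums over the pairs $(E_1\cap E'\subset E_1)$, where $E_1\subset E$ and $E/E_1$ is a torsion sheaf with divisor $D$.
\item For $L\in\Pic(X)$, the operator $\langle L\rangle$ is induced by tensoring with $L$.
\item The operator $W$ is induced by $(E'\subset E)\mapsto(E(-S)\subset E')$. It is the identity if $S=0$.
\end{itemize}
Since $W^2=\langle\cO(-S)\rangle$ and $\Pic(X)/\xi^\Z$ is finite, $W$ and $\langle L\rangle$ have finite order.

We use two known facts about the subspace $\cA_0\subset\cA$ of cusp forms.
\begin{enumerate}
\item[(a)] All cusp forms are supported on one finite subset of $\cB$ \cite{Harder}. Moreover $\cA_0=\bigoplus_\pi\pi^K$, where $\pi$ runs over the cuspidal representations with $\pi^K\ne0$ on which $\xi$ acts trivially. The operators $T_D$ and $\langle L\rangle$ act on $\pi^K$ by scalars, written $\lambda_\pi(\cdot)$.
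\item[(b)] Attached to $\pi$ is a representation $\rho_\pi\colon\pi_1(U)\to\GL_2(\aQl)$, with unipotent inertia at $S$, such that $\rho_\pi(\Frob_x)$ has trace $\lambda_\pi(T_x)$ and determinant $q_x\lambda_\pi(\langle\cO(-x)\rangle)$ for $x\in U$. This is Drinfeld's theorem; see \cite[Thm.~VI.9, Cor.~VII.5]{Lafforgue}.
\end{enumerate}
We write $\rhobar_\pi$ for the semisimplified reduction of $\rho_\pi$.

For an effective divisor $C$ on $U$, put $A_C=T_{2C}\langle\cO(C)\rangle$. We regard the $A_C$ as the usual $\Z$-basis of the spherical Hecke ring $\cH$ of $\SL_2$ away from $S$. This is the polynomial ring in the $A_x$, and
\begin{equation}\label{relations}
A_{C+C'}=A_CA_{C'}\ \text{ for disjoint }C,C',\qquad A_x^2=A_{2x}+q_xA_x+q_x^2 .
\end{equation}
As $A_x=T_x^2\langle\cO(x)\rangle-q_x$, we have
\begin{equation}\label{adjoint}
\lambda_\pi(A_x)=q_x\Big(\frac{(\operatorname{tr}\rho_\pi(\Frob_x))^2}{\det\rho_\pi(\Frob_x)}-1\Big).
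\end{equation}
Hence the reduction $\bar\lambda_\pi\colon\cH\to\aFl$ depends only on the twist class of $\rhobar_\pi$.

\subsection{The spectral side}

\begin{definition}
A \emph{datum} $(Z,L,y,y')$ consists of a sum $Z=z_1+\dots+z_s$ of $s\ge1$ distinct rational points of $U$, two distinct linearly equivalent closed points $y,y'$ of $U\setminus Z$, and a line bundle $L$ with $L^2\cong\cO(S+Z+y)$. Its operator is
\[f=W\langle L\rangle\,T_Z\,(T_y-T_{y'}).\]
For $a\in\cH$ we put $\tau(fa)=h(X)^{-1}\Tr(fa\mid\cA_0)$.
\end{definition}

\begin{lemma}\label{spectral}
Let $f$ be the operator of a datum.
\begin{enumerate}
\item The map $a\mapsto\tau(fa)$ on $\cH$ has $\ell$-integral values. Its reduction is an $\aFl$-linear combination of the $\bar\lambda_\pi$ for which $\rhobar_\pi$ is geometrically irreducible.
\item If the classes of the $z_i$ generate $\Pic(X)/2\Pic(X)$, one may also omit all $\pi$ for which $\rhobar_\pi$ has dihedral projective image.
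\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi$ be the character group of $\Pic(X)/\xi^{2\Z}$, which has order $2h(X)$. For $\psi\in\Psi$, multiplication by $\psi(\det E)$ maps $\pi^K$ onto $(\pi\otimes\psi)^K$. It commutes with $f$ and $\cH$, because these operators preserve the class of $\det E$. Comparing central characters shows that the stabilizer $\Psi_\pi$ of $\pi$ is a $2$-group. Therefore
\[\tau(fa)=\sum_{\pi\bmod\Psi}c_\pi\lambda_\pi(a),\]
where
\[c_\pi=\frac{2}{\#\Psi_\pi}\,\Tr(W\langle L\rangle\mid\pi^K)\,\big(\lambda_\pi(T_y)-\lambda_\pi(T_{y'})\big)\prod_i\lambda_\pi(T_{z_i}).\]
The trace occurring here is a sum of roots of unity, and $\ell$ is odd. So every factor is $\ell$-integral.

Suppose that $\rhobar_\pi$ is a sum of two characters. They are unramified on $X$, since inertia is unipotent. By class field theory they take the same values at $\Frob_y$ and $\Frob_{y'}$. Thus $c_\pi$ reduces to zero.

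Suppose next that $\rhobar_\pi\cong\rhobar_\pi\otimes\eta$ with $\eta$ quadratic and nontrivial. Elements of inertia have trace $2\neq0$, so $\eta$ is unramified and is a character of $\Pic(X)/2\Pic(X)$. If $\eta(z_i)=-1$ for some $i$, then $\lambda_\pi(T_{z_i})$, and hence $c_\pi$, reduces to zero. This proves part~2.

Finally let $\rhobar_\pi$ be irreducible but geometrically reducible. By Clifford theory its geometric restriction is a sum of two characters. They are distinct, as otherwise the projective image would be cyclic. So $\rhobar_\pi$ is induced from the constant quadratic extension, and the previous paragraph applies with $\eta=(-1)^{\deg}$ and $i=1$.
\end{proof}

Each of our operators is given by a matrix indexed by $\cB$, with finitely many nonzero entries in each row.

\begin{lemma}\label{diagonal}
For $a\in\cH$, the matrix of $fa$ has finitely many nonzero rows, and the sum of its diagonal entries is $\Tr(fa\mid\cA_0)$.
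\end{lemma}

\begin{proof}
Let $\mathrm T$ be the diagonal torus and $\mathrm N$ the upper unipotent subgroup. The constant term of an element of $\cA$ is a function on $\mathrm N(\mathbb A)\mathrm T(F)\backslash\GL_2(\mathbb A)/K$. The group $\mathrm T(\mathbb A)$ acts on such functions by left translation. By the Iwasawa and Bruhat decompositions, each double coset has a representative that is a monomial matrix at every place. Such a representative normalizes the maximal compact subgroup of $\mathrm T(\mathbb A)$, which lies in $K$. So the action factors through $\Pic(X)^2$.

On constant terms, $T_y$ acts as $q_y\,\mathrm{diag}(\varpi_y,1)+\mathrm{diag}(1,\varpi_y)$, with $\varpi_y$ a uniformizer. This depends only on the class of $y$. Hence $T_y-T_{y'}$, and with it $fa$, maps $\cA$ into $\cA_0$.

Let $\cB_0$ be a finite set supporting all cusp forms. The rows of $fa$ outside $\cB_0$ vanish. The diagonal sum is thus the trace of $fa$ on the functions supported on $\cB_0$. That space contains $\cA_0$ and is mapped into it, which proves the lemma.
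\end{proof}

\subsection{The geometric side}

Let $B\neq0$ be a reduced effective divisor and $L^2\cong\cO(B)$. A section $b$ of $L^2$ with divisor $B$ defines a smooth, geometrically connected double cover $Y=X(\sqrt b)$ branched along $B$. The $q-1$ choices of $b$ give two covers, each occurring $(q-1)/2$ times. We call them the covers \emph{attached to} $(B,L)$. Let $\chi_Y(x)$ be $1$, $-1$ or $0$ according as $x$ is split, inert or ramified in $Y$. The characters of the two covers differ by $(-1)^{\deg x}$.

Define a linear form $\phi_Y\colon\cH\to\Z$ by
\begin{equation}\label{phi}
\phi_Y(A_C)=\prod_x\Big(1+\sum_{i=1}^{n_x}q_x^{i-1}\big(q_x-\chi_Y(x)\big)\Big)\qquad\text{for }C=\sum n_x x.
\end{equation}
It is multiplicative on elements that involve disjoint sets of points. From (\ref{relations}) one computes, for unramified $x$,
\begin{equation}\label{variance}
\phi_Y(A_x)=q_x+1-\chi_Y(x),\qquad \phi_Y(A_x^2)-\phi_Y(A_x)^2=2q_x^2-1+\chi_Y(x).
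\end{equation}

\begin{lemma}\label{geometric}
Let $D\ne0$ be a reduced effective divisor on $U$, and let $L^2\cong\cO(S+D)$. Let $C$ be an effective divisor on $U\setminus D$ with $H^0(X,L(C-S))=0$. Then the sum of the diagonal entries of $W\langle L\rangle T_DA_C$ is
\[\sum_Y h(Y)\,\phi_Y(A_C),\]
where $Y$ runs over the two covers attached to $(S+D,L)$.
\end{lemma}

\begin{proof}
Put $L'=L(C)$, so that the operator is $W\langle L'\rangle T_{D+2C}$. It preserves $\deg E$. Its diagonal entry at $(E'\subset E)$, multiplied by the number of automorphisms of this pair, is the number of maps $\gamma\colon E\to E\otimes L'$ with
\[\operatorname{div}(\det\gamma)=S+D+2C,\qquad\gamma(E)\subset E'\otimes L',\qquad\gamma(E')\subset E(-S)\otimes L'.\]
By the first condition, $\gamma$ has rank one along $S$. The other two say that the line $E'/E(-S)$ is both its image and its kernel there. Given $(E,\gamma)$, such an $E'$ exists if and only if $\operatorname{tr}\gamma$ vanishes on $S$, and it is then unique. By our hypothesis on $L(C-S)$, this means that $\operatorname{tr}\gamma=0$.

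The diagonal sum is therefore the number of pairs $(E,\gamma)$, weighted by the inverse of the number of automorphisms, such that $\deg E\in\{0,1\}$ and $\gamma^2=b$ for some section $b$ of $L'^2$ with divisor $S+D+2C$.

Fix $b$. Then $F(\sqrt b)$ is the function field of a cover $Y$ attached to $(S+D,L)$. The pairs $(E,\gamma)$ are the torsion-free rank one modules over the order $\cO_X\oplus L'^{-1}$. Write $C=\sum n_xx$, and let $\cO_{Y,x}$ be the completion of $\cO_Y$ above $x$. The completion of our order at $x$ is $R_{x,n_x}$, where
\[R_{x,i}=\cO_x+\varpi_x^i\cO_{Y,x}.\]

We count the modules $E$ according to the line bundle $\cO_Y\cdot E$ on $Y$. A lattice in a quadratic \'etale algebra over $F_x$ is free over its multiplier ring. So the $R_{x,n_x}$-stable lattices that generate $\cO_{Y,x}$ are the $uR_{x,i}$ with $0\le i\le n_x$ and $u\in\cO_{Y,x}^\times/R_{x,i}^\times$. This quotient has order $1$ for $i=0$, and order $q_x^{i-1}(q_x-\chi_Y(x))$ for $i\geq1$.

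Once the indices $i$ are fixed, $\deg E$ differs from the degree of $\cO_Y\cdot E$ by a constant. Hence exactly $2h(Y)$ line bundles occur, and each has $q-1$ automorphisms. So $b$ contributes $2h(Y)\phi_Y(A_C)/(q-1)$. Summing over $b$ gives the lemma.
\end{proof}

Put $P_x=A_x-q_x$. By (\ref{variance}), $\phi_Y(P_x)$ is $0$ if $x$ splits in $Y$, and $2$ if $x$ is inert.

\begin{prop}\label{orthogonality}
Let $f$ be the operator of a datum $(Z,L,y,y')$. Let $Y$ be a cover attached to $(S+Z+y,L)$, and $Y'$ a cover attached to $(S+Z+y',L)$. Let $w_1,w_2$ be rational points outside $S+Z+y+y'$ with
\begin{equation}\label{signs}
\chi_Y(w_1)=\chi_Y(w_2)=-1,\qquad\chi_{Y'}(w_1)=-\chi_{Y'}(w_2).
\end{equation}
Let $x,x'$ be closed points outside $S+Z+y+y'+w_1+w_2$ such that $x$ splits in $Y$ and
\[H^0\big(X,L(w_1+w_2+x+x'-S)\big)=0.\]
Then
\[\tau(fP_{w_1}P_{w_2}P_x\,A_{x'})=\begin{cases}8q_x^2\,h(Y)/h(X)&\text{if }x'=x,\\0&\text{otherwise.}\end{cases}\]
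\end{prop}

\begin{proof}
By (\ref{relations}), the element $a=P_{w_1}P_{w_2}P_xA_{x'}$ is a linear combination of the $A_C$ with $C\le w_1+w_2+x+x'$. Lemma~\ref{geometric} applies to each such $C$, with $D=Z+y$ and with $D=Z+y'$. By Lemma~\ref{diagonal}, $\Tr(fa\mid\cA_0)$ is a signed sum of four terms $h(Y_*)\phi_{Y_*}(a)$. Here $Y_*$ runs over $Y$, $Y'$ and their constant quadratic twists, and $Y$ has sign $+$.

By (\ref{signs}), one of $w_1,w_2$ splits in each $Y_*\neq Y$, so those three terms vanish. The remaining term is $4h(Y)\phi_Y(P_xA_{x'})$. If $x'\ne x$, it has the factor $\phi_Y(P_x)=0$. If $x'=x$, then $\phi_Y(P_xA_x)=2q_x^2$ by (\ref{variance}).
\end{proof}

\section{Class numbers of double covers}\label{classnumbers}

We now find many data for which the integer $h(Y)/h(X)$ is prime to $\ell$. Assume $g+m\ge12$. Fix $s\ge1$, and classes $c_1,\dots,c_s\in\Pic(X)$ of degree one. Choose $e\in\{g+1,g+2\}$ such that $m+e+s$ is even, and put
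\[t=e+s,\qquad d=(m+t)/2.\]
In this section and the next, implied constants depend only on $g,m,s,\ell$, and $q$ is large in terms of these. We write $\Pic$ additively when convenient.

\subsection{A family with large monodromy}

Let $J$ be the Jacobian of $X$. For a class $c$ of degree one, put
\[X^c=\{(x,u)\in X\times J: [x]=c+2u\}.\]
This is an \'etale cover of $X$ of degree $2^{2g}$. It is geometrically connected, because $\pi_1(\overline X)$ surjects onto $\pi_1(\overline J)$.

Choose $o\in U(\F_q)$ and a class $\mu\in\Pic(X)$ of degree $d$. By Lang's theorem the norm $J(\F_{q^e})\to J(\F_q)$ is surjective. So there is a class $c_0\in\Pic(X_e)$ of degree one over $\F_{q^e}$ with
\[2\mu=[S]+\Nm(c_0)+c_1+\dots+c_s.\]
A geometric point of $\Res_{\F_{q^e}/\F_q}(X_e^{c_0})\times X^{c_1}\times\dots\times X^{c_s}$ is a tuple $(x_j,u_j)_{1\le j\le t}$. Let $V$ be the open subvariety where the $x_j$ are distinct and avoid $S$ and $o$. It is smooth and geometrically connected of dimension $t$.

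The class $L=\mu+\sum u_j$ is a square root of $[S]+\sum[x_j]$. Represent it by a line bundle on $X\times V$ that is trivialized along $o$. Let $b$ be the unique section of its square with divisor $S+\sum x_j$ and value $1$ at $o$. We obtain a family of double covers $Y=X(\sqrt b)$ over $V$, with trivialized fibre over $o$.

Let $\cF$ be the lisse sheaf on $V$ whose stalk is the part $H^1(\overline Y,\F_\ell)^-$ on which the covering involution acts by $-1$. The cup product makes it symplectic, and Frobenius elements at rational points have multiplier $q$. At such a point,
\begin{equation}\label{prym}
h(Y)/h(X)\equiv\det(1-\Frob\mid\cF)\pmod\ell .
\end{equation}
Let $\widetilde V\to\overline V$ be the finite \'etale cover that parametrizes symplectic bases of $\cF$.

\begin{lemma}\label{monodromy}
The variety $\widetilde V$ is connected, and the sum of its $\ell$-adic Betti numbers is $O(1)$.
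\end{lemma}

\begin{proof}
Lift $\overline X$, the points of $S$, the point $o$ and the classes in the construction to the Witt vectors of $\overline\F_q$, keeping the relation that defines $2\mu$. This lifts $\widetilde V$ to a finite \'etale cover of the space of configurations of $t$ ordered points on the punctured curve. That space is the complement of a relative normal crossings divisor in a smooth proper scheme, namely a fibre of $\overline{\mathcal M}_{g,m+1+t}\to\overline{\mathcal M}_{g,m+1}$.

The generic points of the divisor have characteristic zero, so the cover is tame along it. Its special and generic geometric fibres therefore have the same Betti numbers; see \cite[XIII, \S2]{SGA1} and \cite[Th.~finitude, Appendice]{SGA45}. We may thus work over $\mathbb C$. There $\widetilde V$ is a covering of bounded degree of a space whose homotopy type is a finite complex depending only on $g,m,t$. This bounds the Betti numbers.

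It remains to show that the monodromy group $G$ on $H=H_1(Y,\F_\ell)^-$ is the full symplectic group. Present $X$ as a $(4g+2)$-gon with opposite sides identified. This gives two vertices, which we take to be $x_1$ and $x_2$, and $2g+1$ edges joining them. There are more than two branch points. Join $x_1$ to each of the others by a further edge inside the face, these edges meeting only at $x_1$. We arrange that $o$ lies on no edge.

The result is a cell structure on $X$ whose vertices are the branch points. The preimage of an edge $\alpha$ is a simple closed curve $\delta_\alpha$ in $Y$. These curves form a basis of the anti-invariant cellular $1$-chains, so their classes span $H$. If two edges share exactly one endpoint, the corresponding curves have intersection number $\pm1$. Each of the further edges has this property with every other edge. So the graph joining $\delta_\alpha$ to $\delta_{\alpha'}$ when they pair nontrivially is connected.

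Move $x_1$ along $\alpha$, once around the other endpoint, and back. This loop is null-homotopic in $X^t$, so it lifts to a loop in $V$. By the Picard--Lefschetz formula its monodromy is the square of the transvection along $\delta_\alpha$. There is no ambiguity by the covering involution, since the fibre over $o$ is trivialized. As $\ell$ is odd, $G$ contains all transvections along $\delta_\alpha$.

A nonzero subspace stable under these transvections pairs nontrivially with some $\delta_\alpha$, and hence contains it. By connectedness of the graph it then contains every $\delta_\alpha$. So the transvections generate an irreducible group. By McLaughlin's theorem \cite{McLaughlin}, an irreducible group generated by transvections over a prime field of odd order is a special linear group or a full symplectic group. Since $G\subset\mathrm{Sp}(H)$, we conclude that $G=\mathrm{Sp}(H)$.
\end{proof}

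\subsection{Counting data}

\begin{definition}
A line bundle $L_1$ of degree $d+2$ is \emph{good} if $L_1=L(w_1+w_2)$ for some $(Z,L,y,y')$, $Y$, $Y'$, $w_1$, $w_2$ as in Proposition~\ref{orthogonality} such that
\[\ell\nmid h(Y)/h(X)\qquad\text{and}\qquad[z_i]\equiv c_i\bmod 2\Pic(X)\quad(1\le i\le s).\]
\end{definition}

\begin{prop}\label{good}
There are $\gg q^g$ good line bundles.
\end{prop}

\begin{proof}
Choose a symplectic similitude $\sigma$ of multiplier $q$ with $\det(1-\sigma)\ne0$. A direct sum of $2\times2$ blocks of determinant $q$ and trace different from $1+q$ will do. Twisting by $\sigma$ gives a form of $\widetilde V$ over $\F_q$ whose rational points lie over points of $V(\F_q)$ with Frobenius conjugate to $\sigma$. By Lemma~\ref{monodromy} and Deligne's bounds \cite{WeilII}, this form has $q^t+O(q^{t-1/2})$ rational points.

At a rational point of $V$, the points $x_1,\dots,x_e$ are distinct and cyclically permuted by Frobenius. They form a closed point $y$ of degree $e$. The other $s$ points are rational points $z_i$ with $[z_i]\equiv c_i$ modulo $2\Pic(X)$. The map to triples $(Z,L,y)$ has fibres of size $O(1)$. By (\ref{prym}), we obtain $\gg q^{e+s}$ triples for which some cover $Y$ attached to $(S+Z+y,L)$ has $\ell\nmid h(Y)/h(X)$.

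If the divisor $y$ is special, it is a component of an effective canonical divisor. This accounts for $O(q^{g-1+s})$ triples, which we discard. A pair $(Z,L)$ determines the class of $y$, so by Riemann--Roch it belongs to $O(q^{e-g})$ of the remaining triples.

There are $O(q^{g+s})$ pairs $(Z,L)$ in all. Since $e>g$, the pairs that belong to only one triple account for a negligible part of the triples. Hence $\gg q^{g+s}$ pairs belong to two distinct triples $(Z,L,y)$ and $(Z,L,y')$. For each such pair fix $y$, $y'$, $Y$ and $Y'$.

The covers $Y$ and $Y'$ have different branch loci. Their compositum is therefore geometrically connected of degree four over $X$, and it has genus $O(1)$. By the Weil bound, each of the four values $(\pm1,\pm1)$ of $(\chi_Y,\chi_{Y'})$ is taken at $q/4+O(q^{1/2})$ rational points. So (\ref{signs}) has $\gg q^2$ solutions.

We now have $\gg q^{g+s+2}$ tuples $(Z,L,w_1,w_2)$. Each is determined by $L_1=L(w_1+w_2)$ together with one of $O(q^{s+2})$ choices of $(Z,w_1,w_2)$. The proposition follows.
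\end{proof}

\section{Growth of the number of mod $\ell$ sheaves}\label{growth}

\begin{proof}[Proof of Theorem~\ref{main}]
For part~1 take $s=1$ and any $c_1$. For part~2 take $s=r+1$, and let the $c_i$ be classes of degree one that form a basis of $\Pic(X)/2\Pic(X)$. In both cases the exponent to be proved is
\[\kappa=\lfloor(g+m-s-7)/4\rfloor\ge1.\]
Since $2d\le g+m+s+2$, we have $2(d+2+2\kappa-m)\le 2g-1$, and so
\begin{equation}\label{degree}
d+2+2\kappa-m\le g-1.
\end{equation}

For each good $L_1$, fix a choice of $(Z,L,y,y')$, $Y$, $Y'$, $w_1$, $w_2$. Call the $s+4$ points $z_i,y,y',w_1,w_2$ its \emph{marked points}. Consider the pairs $(L_1,x)$ such that
\begin{enumerate}
\item[(i)] $L_1$ is good, and $x$ is a closed point of $U$ of degree $\kappa$ that splits in $Y$ and is not marked;
\item[(ii)] $H^0(X,L_1(2x-S))=0$.
\end{enumerate}
By Proposition~\ref{good} and the Weil bound, $\gg q^{g+\kappa}$ pairs satisfy (i). By (\ref{degree}), only $O(q^{g-1})$ line bundles of the degree of $L_1(2x-S)$ have a nonzero section. So (ii) fails for $O(q^{g-1+\kappa})$ pairs, and $\gg q^{g+\kappa}$ pairs satisfy both conditions.

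The class $L_1(x)$ takes at most $h(X)=O(q^g)$ values. Hence there are a line bundle $M$ and a set $\Omega$ of $\gg q^\kappa$ closed points such that $(M(-x),x)$ satisfies (i) and (ii) for every $x\in\Omega$. Condition (ii) now reads
\begin{equation}\label{vanishing}
H^0(X,M(x'-S))=0\qquad\text{for all }x'\in\Omega.
\end{equation}

For $x\in\Omega$, put $u_x=fP_{w_1}P_{w_2}P_x$, using the choices fixed for the good bundle $M(-x)$. Consider the reduction mod $\ell$ of the matrix
\[\big(\tau(u_xA_{x'})\big)_{x,x'\in\Omega}.\]
In row $x$ we have $L(w_1+w_2+x)=M$. So (\ref{vanishing}) is exactly the vanishing required in Proposition~\ref{orthogonality}, in every row at once. By that proposition the diagonal entry in row $x$ is nonzero mod $\ell$. The other entries of the row vanish, except possibly at the marked points of $M(-x)$.

Thus each row has at most $s+5$ nonzero entries, and no column is zero. A set of rows that spans the row space must have a nonzero entry in every column. So the rank is at least $\#\Omega/(s+5)\gg q^\kappa$.

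On the other hand, by Lemma~\ref{spectral} every row is a linear combination of the vectors $(\bar\lambda_\pi(A_{x'}))_{x'\in\Omega}$ with $\rhobar_\pi$ geometrically irreducible. By (\ref{adjoint}), such a vector depends only on the twist class of $\rhobar_\pi$. There are therefore $\gg q^\kappa$ such twist classes. This proves part~1.

In the situation of part~2, the same lemma gives $\gg q^\kappa$ twist classes whose projective image is moreover not dihedral. By Dickson's classification, each has either large image or projective image of order at most $60$. Our representations are tame, and the tame fundamental group of $U$ is topologically generated by $2g+m+1$ elements. A twist class is determined by its projective representation. So only $O(1)$ of our twist classes have projective image of order at most $60$, and part~2 follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cormain}]
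The first bound is part~1 of the theorem, applied to $X_n$ with $S=0$.

The group of characters $\Pic^0(X_n)\to\aFl^\times$ acts by twisting on the set counted by $\overline{T(X,2,q^n,\ell)}$, with $\overline{T'(X,2,q^n,\ell)}$ orbits. Each self-twist of $\rhobar$ occurs in $\rhobar\otimes\rhobar^\vee$, so the stabilizers have order at most $4$. For $n$ prime to $\ell$, the $\ell$-part of $h(X_n)$ is bounded in terms of $X$ and $\ell$ \cite[Prop.~3.1]{BK}. The group then has order $\gg q^{gn}$, which gives the second bound.
\end{proof}

\section{Mod $\ell$ modular forms}\label{modular}

Let $N>3$ be squarefree and $k\geq2$ even. Write $W_N$ for the Fricke involution on $S_k(\Gamma_0(N))$, $H$ for the Hurwitz class number, and $\sigma$ for the sum of divisors. If $(n,N)=1$ and $4n<N$, then
\begin{equation}\label{fricke}
\Tr\big(W_NT_n\mid S_k(\Gamma_0(N))\big)=-\tfrac12(-n)^{k/2-1}H(4Nn)+\delta_{k,2}\,\sigma(n).
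\end{equation}
This is a special case of the trace formula of Skoruppa and Zagier \cite{SZ}, in the form given in \cite[Thm.~4]{Popa}. Indeed, the elliptic terms there are indexed by the multiples $t$ of $N$ with $t^2\le4Nn$, which leaves only $t=0$. The hyperbolic terms are indexed by the factorizations $Nn=ab$ with $N\mid a+b$, and there are none.

\begin{prop}\label{countQ}
Suppose that the class number $h$ of $\Q(\sqrt{-N})$ is prime to $\ell$. Let $\Omega$ be the set of primes $v\nmid2\ell N$ with $4v^4<N$ such that $v$ splits in $\Q(\sqrt{-N})$ or $v\not\equiv\pm1\bmod\ell$. Then
\[R(k,N,\ell)\ge\#\Omega-O_\ell(1).\]
\end{prop}

\begin{proof}
For $c$ prime to $2\ell N$, put $A_c=c^{2-k}T_{c^2}$. These operators satisfy (\ref{relations}), with primes $v$ in place of points and $q_v=v$. Define $\phi$ by (\ref{phi}), using the character $\chi$ of $\Q(\sqrt{-N})$.

The class number formula for quadratic orders gives $H(4Nc^2)=H(4N)\phi(A_c)$, and it shows that $H(4N)$ is $h$, $2h$ or $4h$. For $4c^2<N$, formula (\ref{fricke}) becomes
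\[\Tr(W_NA_c)=\tfrac12(-1)^{k/2}H(4N)\,\phi(A_c)+\delta_{k,2}\,\varepsilon(A_c).\]
Here $\varepsilon(A_c)=\sigma(c^2)$ is the eigensystem of the weight two Eisenstein series, so $\varepsilon$ is a ring homomorphism.

Put $u_v=A_v-\phi(A_v)$, and consider the matrix $(\Tr(W_Nu_vA_{v'}))_{v,v'\in\Omega}$. The term $\varepsilon$ contributes a matrix of rank at most one. By (\ref{variance}), the term $\phi$ contributes a diagonal matrix with entries
\[\tfrac12(-1)^{k/2}H(4N)\,\big(2v^2-1+\chi(v)\big).\]
These are $\ell$-adic units, by the definition of $\Omega$. So the matrix has rank at least $\#\Omega-1$ mod $\ell$.

The involution $W_N$ preserves each joint eigenspace of the Hecke operators prime to $N$, and has integer trace on it. Each row is thus an integral combination of the vectors $(\lambda(A_{v'}))_{v'}$, where $\lambda$ runs over the eigensystems. As in (\ref{adjoint}), the reduction of such a vector depends only on the twist class of the semisimple residual representation. There are therefore at least $\#\Omega-1$ such twist classes.

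It remains to discard those whose image has order prime to $\ell$, which include the reducible ones. Since $N$ is squarefree, inertia at every prime other than $\ell$ acts unipotently. These representations are thus unramified outside $\ell$ and tame at $\ell$. Their projective image is cyclic, dihedral, or of order at most $60$. By class field theory and the Hermite--Minkowski theorem, they form $O_\ell(1)$ twist classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainQ}]
For $\ell\ge5$, the set $\Omega$ contains all odd primes $v\equiv2\bmod\ell$ with $v\nmid N$ and $4v^4<N$. Part~1 follows from the prime number theorem in arithmetic progressions.

Let $\ell=3$. By Davenport and Heilbronn \cite{DH}, the $3$-torsion of the class group of an imaginary quadratic field has average order $2$. So a positive proportion of these fields have class number prime to $3$. Hence there is an $\epsilon>0$ such that, for all large $B$, at least $\epsilon B$ squarefree $N\in(\epsilon B,B]$ have this property.

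Put $z=(\epsilon B/4)^{1/4}$, and let $\pi(z)$ be the number of primes up to $z$. For distinct odd primes $v,v'$, the sum of $\big(\frac{-N}{vv'}\big)$ over an interval is at most $vv'$ in absolute value. Therefore
\[\sum_{N\le B}\Big(\sum_{3<v\le z}\Big(\frac{-N}{v}\Big)\Big)^2\le Bz+z^4=O(Bz).\]
So the inner sum is at most $\pi(z)/2$ in absolute value for all but $o(B)$ values of $N$. For the remaining $N\in(\epsilon B,B]$ we have $\#\Omega\ge\pi(z)/4-O(\log B)$. Part~2 now follows from Proposition~\ref{countQ}.
\end{proof}

\section{Further remarks}

\subsection{Fields of definition}

Take $S=0$ and $\kappa=\lfloor(g-r)/4\rfloor-2\ge1$. There are at most $(\#\F)^{6g+3}$ homomorphisms $\pi_1(X)\to\PGL_2(\F)$. Summing over the fields $\F$ of bounded size and comparing with Theorem~\ref{main}, we obtain the following. For $q\geq q_0$, the curve $X$ has a connected \'etale Galois cover with group $\PSL_2(\F)$ or $\PGL_2(\F)$, where $\F$ has the prescribed characteristic $\ell$ and
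\[\#\F\gg q^{\kappa/(6g+3)}.\]

\subsection{The limits of the method}

Lemma~\ref{geometric} requires $L(C-S)$ to have no sections, and hence degree less than $g$. For $S=0$, about half of this degree is spent on $y$, a quarter on the row and a quarter on the column. This is the source of the exponent $g/4$. Beyond this range, maps $\gamma$ of nonzero trace contribute, and the matrix entries become sums of class numbers of varying curves. We do not know how to bound the rank mod $\ell$ of such a matrix. Reaching the exponent $3g-3$ of \cite{BK} by this route would require such a bound.

\end{document}
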